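\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The optimal class of an envelope of renitent lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that in each of $n$ parallel classes of $\AG(2,q)$, all but at most $\lambda$ lines meet a given multiset in the same number of points modulo the characteristic. The exceptional lines are called renitent. Csajb\'ok, Sziklai and Weiner proved that they lie in an algebraic envelope of class $\lambda^2$. We show that an envelope of class less than $(1+\sqrt2)\lambda$ always exists, and that class $\lambda$ is enough when $n>\lambda^2+\lambda$ and $q>2$. Both the constant $1+\sqrt2$ and, for $\lambda\ge2$, the threshold $\lambda^2+\lambda$ are best possible. More precisely, for all $n$ and $\lambda$ we determine the smallest class that suffices in every plane of order $q\geq n$. We also apply the bounds to the code generated by the lines of $\PG(2,q)$.
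\end{abstract}

\section{Introduction}

A classical theorem of Segre places the tangents of an arc on a curve of small degree in the dual plane. Sz\H onyi \cite{Sz} found the same phenomenon for the lines that miss a set of slightly fewer than $q$ affine points and have a direction not determined by the set. In both situations a few lines in each of many pencils deviate from a uniform intersection pattern, and the degree of the curve is governed by the number of deviating lines in a single pencil. Csajb\'ok, Sziklai and Weiner \cite{CSW} studied this phenomenon in the following general setting. Throughout, $q$ is a power of the prime $p$, and the points of the line at infinity $\ell_\infty$ of $\AG(2,q)$ are called directions.

\begin{definition}[\cite{CSW}]
Let $\cT$ be a multiset of $\AG(2,q)$ and $\lambda$ a positive integer. A direction $(d)$ is \emph{$(q-\lambda)$-uniform} if, for some $m_d\in\F_p$, all but at most $\lambda$ affine lines through $(d)$ meet $\cT$ in $m_d$ points modulo $p$. (If several values qualify, one of them is fixed.) The other affine lines through $(d)$ are \emph{renitent}. If there are exactly $\lambda$ of them, then $(d)$ is \emph{sharply} $(q-\lambda)$-uniform.
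\end{definition}

An \emph{envelope of class $s$} is a curve of degree $s$ in the dual plane, defined over $\F_q$ and possibly reducible. Given a set $\cE$ of $n$ directions which are $(q-\lambda)$-uniform, we ask for an envelope of small class containing all renitent lines with direction in $\cE$. For $\lambda=1$ there is the lemma of renitent lines of Csajb\'ok and Weiner \cite{CsW}, which says that these lines are concurrent. For arbitrary $\lambda$, counting coefficients gives class about $\sqrt{2n\lambda}$, and the known bound independent of $n$ is the following.

\begin{result}[{\cite[Theorem 3.3]{CSW}}]\label{old}
Suppose that $\lambda\le(q-1)/2$, $n\le q$, and some direction of $\cE$ is sharply $(q-\lambda)$-uniform. Then the renitent lines with direction in $\cE$ lie in an envelope of class $\lambda^2$. If $(d)\in\cE$ is on $\lambda_d$ renitent lines, then this envelope contains the pencil centered at $(d)$ with multiplicity $\lambda-\lambda_d$ when $\lambda_d<\lambda$, and does not contain it when $\lambda_d=\lambda$.
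\end{result}

The value $\lambda^2$ cannot be lowered if these pencils are prescribed \cite[Example 3.4]{CSW}. For the renitent lines alone, class $\lambda$ is obtained in \cite[Theorem 2.1]{CSW} under two further assumptions: $\lambda\le\min\{q-2,p-1\}$, and all renitent lines deviate from the respective $m_d$ by the same amount modulo $p$. A weighted variant is \cite[Theorem 2.4]{CSW}.

We solve the problem without such assumptions. For $1\le s\le n$ put
\[
\Phi_n(s)=\begin{cases}
s(n+1-s) & \text{if } 2s\le n+1,\\[2pt]
\binom{s+1}{2}+\binom{n-s+1}{2} & \text{if } 2s\ge n.
\end{cases}
\]
The two expressions agree where both apply, and $\Phi_n$ is strictly increasing. Let $\kappa(n,\lambda)$ be the largest $s\le n$ with $\Phi_n(s)\le n\lambda$. Solving the quadratic inequalities gives
\[
\kappa(n,\lambda)=\begin{cases}
n & \text{if } n\le 2\lambda-1,\\[2pt]
\left\lfloor \frac12\left(n+\sqrt{n(4\lambda-2-n)}\right)\right\rfloor & \text{if } 2\lambda-1\le n\le 4\lambda-2,\\[6pt]
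\left\lfloor \frac12\left(n+1-\sqrt{(n+1)^2-4n\lambda}\right)\right\rfloor & \text{if } n\ge 4\lambda-2.
\end{cases}
\]

\medskip\noindent
{\bf Theorem \ref{upper}.}
\emph{Let $\cE$ be a set of $n\geq1$ directions which are $(q-\lambda)$-uniform with respect to a multiset of $\AG(2,q)$. Then the renitent lines with direction in $\cE$ lie in an envelope of class less than $(1+\sqrt2)\lambda$. If $n\le q$, then they lie in an envelope of class $\kappa(n,\lambda)\le\lfloor(1+\sqrt2)(\lambda-\frac12)\rfloor$.}
\medskip

For $n>\lambda^2+\lambda$ we have $\kappa(n,\lambda)=\lambda$. In Section \ref{sec:lambda} we describe the envelope in this range, allowing also $n=q+1$, and recover Result \ref{old} from it. In Section \ref{sec:sharp} we prove that $\kappa(n,\lambda)$ is the right answer for every pair $(n,\lambda)$.

\medskip\noindent
{\bf Theorem \ref{sharp}.}
\emph{Let $n,\lambda\ge1$. For every sufficiently large prime $p\equiv1\pmod n$ and every $q=p^h$, there is a multiset of $\AG(2,q)$ with $n$ directions which are $(q-\lambda)$-uniform and whose renitent lines lie in no envelope of class less than $\kappa(n,\lambda)$. If $h\ge5$, then the multiset can be chosen to be a set.}
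\medskip

Consequently, for at most $q$ directions, the best possible bound depending only on $\lambda$ is exactly $\lfloor(1+\sqrt2)(\lambda-\frac12)\rfloor$. Its first values are $1,3,6,8,10,13$. Moreover, if $\lambda\ge 2$, then class $\lambda$ can fail for every $n$ with $\lambda<n\le\lambda^2+\lambda$. Optimality refers here to bounds valid in all planes; in a particular plane they need not be attained. Section \ref{sec:code} contains the consequences for codewords.

The upper bound comes from the observation that the renitent lines form a Cayley--Bacharach set in the dual plane. Such sets have been studied extensively in algebraic geometry, and the estimate we need (Lemma \ref{CB}) is essentially known from the work of Ellia and Peskine \cite{EP}, Lopez and Pirola \cite{LP}, and Geramita, Kreuzer and Robbiano \cite{GKR}. Most of our effort goes into showing that it can be attained by sets spread evenly over concurrent lines.

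\section{The general bound}\label{sec:upper}

Let $Z$ be a finite set of points in the projective plane over a field $\K$, with a fixed coordinate vector for each point. A \emph{relation of degree $m$} on $Z$ is a function $c\colon Z\to\K\setminus\{0\}$ such that
\[
\sum_{P\in Z}c(P)F(P)=0
\]
for every form $F$ of degree $m$. For $m<0$ this is no condition. The existence of a relation does not depend on the coordinate vectors. We will repeatedly use the following remark.
\begin{equation}\label{mult}
\parbox{0.85\textwidth}{If $c$ is a relation of degree $m$ on $Z$ and $H$ is a form of degree $k$, then $cH$ is a relation of degree $m-k$ on $\{P\in Z: H(P)\ne0\}$.}
\end{equation}

For $2s\le n+1$, part (b) of the next lemma is the planar case of \cite[Lemma 2.5]{LP}, see also \cite{EP}. For $2s\ge n$ it is an instance of the inequalities for Hilbert functions in \cite{GKR}. We give a proof that works over every field.

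\begin{lemma}\label{CB}
Suppose that $Z\neq\emptyset$ has a relation of degree $n-2$. Let $G$ be a non-zero form of least degree $s$ vanishing on $Z$, and assume $s\le n$. Then
\begin{enumerate}[\rm(a)]
\item every form of degree less than $n-s$ vanishing on $Z$ is a multiple of $G$;
\item $|Z|\ge\Phi_n(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extending the field changes neither the hypotheses nor the conclusions, so let $\K$ be algebraically closed. Put $t=n-s$.

(a) Suppose that $F$ has degree less than $t$, vanishes on $Z$, and is not a multiple of $G$. Write $F=HF_1$ and $G=HG_1$ with $F_1,G_1$ coprime, and put $k=\deg H$. As $k<s$, the set $Z_1=\{P\in Z:H(P)\ne0\}$ is not empty. It consists of common zeros of $F_1$ and $G_1$, and by \eqref{mult} it has a relation of degree $n-2-k$.

Put $e=\deg F_1+\deg G_1$, and choose a linear form $L$ that is non-zero at all common zeros of $F_1$ and $G_1$. Modulo $L$, these are coprime binary forms, so their ideal contains all binary forms of degree at least $e-1$. Hence for $j\ge e-1$, every form of degree $j$ agrees on $Z_1$ with $L$ times a form of degree $j-1$. Forms of large degree give all functions on $Z_1$, so the same is true in every degree $j\ge e-2$. Since $e-2\le n-2-k$, this contradicts the relation on $Z_1$.

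(b) Let $R_j\subseteq\K^Z$ be the space of functions given by forms of degree $j$, with $R_{-1}=0$. If $c$ is the relation, then $R_{s-1}$ and $R_{t-1}$ are orthogonal for the non-degenerate bilinear form $\sum_P c(P)f(P)g(P)$. Thus $|Z|\ge\dim R_{s-1}+\dim R_{t-1}$. We have $\dim R_{s-1}=\binom{s+1}2$. By (a), $\dim R_{t-1}$ equals $\binom{t+1}{2}$ if $t\le s$, and $\binom{t+1}2-\binom{t-s+1}2$ if $t\ge s$. In both cases the sum is $\Phi_n(s)$.
\end{proof}

Now let $\cE$ be a set of $n\ge1$ directions which are $(q-\lambda)$-uniform with respect to $\cT$. In the dual plane, $\ell_\infty$ becomes a point $Q$, and each direction $(d)$ becomes a line $L_d$ through $Q$. We also write $L_d$ for a linear form defining this line. The renitent lines with direction in $\cE$ become a point set $Z$, with $Q\notin Z$ and at most $\lambda$ points on each of the $n$ lines $L_d$, $(d)\in\cE$.

The next lemma rests on the classical connection between the code of the plane and polynomials \cite{DGM}. That connection is used in \cite{ASW} for directions without renitent lines.

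\begin{lemma}\label{relation}
If $n\le q$, then $Z$ has a relation of degree $n-2$. If $n=q+1$, then $Z$ or $Z\cup\{Q\}$ has such a relation.
\end{lemma}

\begin{proof}
For a point $R$ of the original projective plane, let $\chi_R$ be the $\F_p$-valued characteristic function of the corresponding line of the dual plane. Put
\[
w=\sum_{R\in\cT}\chi_R-\sum_{(d)\in\cE}m_d\chi_{(d)}.
\]
If $(d)\in\cE$ and $P\in L_d\setminus\{Q\}$, then $w(P)\ne0$ exactly when $P\in Z$.

The sum of a form of degree $q-1$ over the points of a line is zero. Indeed, up to sign it is the sum of a binary form of degree $q-1$ over $\F_q^2$, and $\sum_{x,y}x^iy^j=0$ whenever $\min\{i,j\}<q-1$. Hence $w$ is a relation of degree $q-1$ on its support. This settles the case $n=q+1$. For $n\le q$, apply \eqref{mult} with $H=\prod_{(d)\notin\cE}L_d$, which has degree $q+1-n$ and vanishes at $Q$.
\end{proof}

We collect the numerical facts that we need.

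\begin{lemma}\label{num}
\begin{enumerate}[\rm(a)]
\item $\max_n\kappa(n,\lambda)=\lfloor(1+\sqrt2)(\lambda-\frac12)\rfloor$.
\item If $\Phi_n(s)\le n\lambda+1$, then $s<(1+\sqrt2)\lambda$.
\item If $n>\lambda^2+\lambda$, then $\kappa(n,\lambda)=\lambda$. If $\lambda\ge2$ and $\lambda<n\le\lambda^2+\lambda$, then $\kappa(n,\lambda)>\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=n-s$ and $y=2\lambda-1$, and suppose that $\Phi_n(s)\le n\lambda+\delta$ with $\delta\in\{0,1\}$. If $t\ge s$, then $s(t+1)\le2t\lambda+1$, so $s\le y$. If $t\le s$, then the inequality is equivalent to
\begin{equation}\label{circle}
(2s-y)^2+(2t-y)^2\le 2y^2+8\delta.
\end{equation}
In both cases $2s\le y+\sqrt{2y^2+8\delta}$. This gives the upper bound in (a). It also gives (b), since $\sqrt{2y^2+8}<\sqrt2y+1+\sqrt2$. Conversely, if $s=\lfloor(1+\sqrt2)y/2\rfloor$ and $t=\lambda$, then $t\le s$ and $0<2s-y<\sqrt2y$, so \eqref{circle} holds with $\delta=0$.

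For (c), note that
\begin{equation}\label{threshold}
\Phi_n(\lambda+1)=n\lambda+(n-\lambda^2-\lambda)\qquad\text{if } n\ge2\lambda+1,
\end{equation}
and that $\Phi_n(\lambda)\le n\lambda$ in this range. It remains to observe that $\kappa(n,\lambda)=n$ for $n\le2\lambda-1$, and that $\Phi_{2\lambda}(\lambda+1)=\lambda^2+\lambda+1\le2\lambda^2$ for $\lambda\ge2$.
\end{proof}

\begin{theorem}\label{upper}
Let $\cE$ be a set of $n\geq1$ directions which are $(q-\lambda)$-uniform with respect to a multiset of $\AG(2,q)$. Then the renitent lines with direction in $\cE$ lie in an envelope of class less than $(1+\sqrt2)\lambda$. If $n\le q$, then they lie in an envelope of class $\kappa(n,\lambda)\le\lfloor(1+\sqrt2)(\lambda-\frac12)\rfloor$.
\end{theorem}

\begin{proof}
We may assume $Z\ne\emptyset$. Let $Z'\in\{Z,Z\cup\{Q\}\}$ be the set given by Lemma \ref{relation}, and let $s$ be the least degree of a curve through $Z'$. The lines $L_d$, $(d)\in\cE$, cover $Z'$, so $s\le n$. By Lemma \ref{CB},
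\begin{equation}\label{key}
\Phi_n(s)\le|Z'|\le\begin{cases} n\lambda&\text{if }n\le q,\\ n\lambda+1&\text{if }n=q+1.\end{cases}
\end{equation}
The assertions follow from Lemma \ref{num}.
\end{proof}

The extra $1$ in \eqref{key} is really needed, see Example \ref{five}.

\section{\texorpdfstring{Envelopes of class $\lambda$}{Envelopes of class lambda}}\label{sec:lambda}

We keep the notation of Section \ref{sec:upper}. If there is any renitent line, then after decreasing $\lambda$ we may assume that some direction of $\cE$ is sharply $(q-\lambda)$-uniform.

\begin{theorem}\label{classlambda}
Let $q>2$, and let $\cE$ be a set of $n>\lambda^2+\lambda$ directions which are $(q-\lambda)$-uniform, at least one of them sharply. Then there is a unique envelope of class $\lambda$ containing the renitent lines with direction in $\cE$. It does not contain $\ell_\infty$, and hence contains no pencil centered at a direction. Every factor of class $k$ contains at least $k(n+1-\lambda)$ of these renitent lines.
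\end{theorem}

\begin{proof}
Let $Z'$ and $s$ be as in the previous proof, and let $G$ be a non-zero form of degree $s$ vanishing on $Z'$. If $s>\lambda$, then \eqref{threshold} and \eqref{key} force $n=q+1=\lambda^2+\lambda+1$. But $\lambda(\lambda+1)$ is a prime power only for $\lambda=1$, and $q>2$. Hence $s\le\lambda$.

Suppose that $G=G_1G_2$ with $\deg G_1=k\ge1$, and put $Z_1=\{P\in Z':G_2(P)\ne0\}$. By the minimality of $s$, this set is not empty and the least degree of a curve through it is $k$. By \eqref{mult} it has a relation of degree $(n-s+k)-2$. Since $2k\le n-s+k+1$, Lemma \ref{CB} gives
\begin{equation}\label{factor}
|Z_1|\ge k(n+1-s).
\end{equation}
For $(d)\in\cE$, the line $L_d$ contains at most $\lambda+1<n+1-s$ points of $Z'$, so $L_d$ does not divide $G$. Choose $(d)$ sharply uniform. Then $G$ has at most $s\le\lambda$ zeros on $L_d$, and $\lambda$ of them are points of $Z$. Therefore $s=\lambda$ and $G(Q)\ne0$. In particular $Z'=Z$, and \eqref{factor} is the last assertion. Uniqueness follows from Lemma \ref{CB}(a), because $\lambda<n-\lambda$.
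\end{proof}

\begin{remark}
Multiply this envelope by the pencil centered at each $(d)\in\cE$, taken $\lambda-\lambda_d$ times. The product contains the pencils as prescribed in Result \ref{old}. Its class is $\lambda+n\lambda-|Z|$, which is at most $\lambda^2$ because $|Z|\ge\lambda(n+1-\lambda)$. So for $n>\lambda^2+\lambda$ we recover Result \ref{old}, and the excess over $\lambda$ is needed only for the prescribed pencils.
\end{remark}

With many directions the envelope splits, by the point-counting argument of Sz\H onyi \cite{Sz}. In \cite{CSW} this is observed for the envelope of Theorem 2.1 there. For related results on all lines of the plane, see \cite{SzW}.

\begin{corollary}
If $\lambda\le\sqrt q/2$ and $n\ge(q+1)/2+\lambda$, then there is a set of at most $\lambda$ affine points meeting every renitent line with direction in $\cE$.
\end{corollary}

\begin{proof}
The hypotheses imply $q>2$ and $n>\lambda^2+\lambda$, and they persist if $\lambda$ is decreased. So we may apply Theorem \ref{classlambda}. An $\F_q$-irreducible factor of degree $k\ge2$ would have at least $k(q+3)/2$ rational points. If it is absolutely irreducible, then it has at most $q+1+(k-1)(k-2)\sqrt q$ of them \cite{AP}. Otherwise it has at most $k^2$, by B\'ezout's theorem applied to two conjugate components. Both numbers are less than $k(q+3)/2$, as $k\le\sqrt q/2$. So the envelope is a product of pencils, and none is centered at a direction.
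\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{theorem}\label{sharp}
Let $n,\lambda\ge1$. For every sufficiently large prime $p\equiv1\pmod n$ and every $q=p^h$, there is a multiset of $\AG(2,q)$ with $n$ directions which are $(q-\lambda)$-uniform and whose renitent lines lie in no envelope of class less than $\kappa(n,\lambda)$. If $h\ge5$, then the multiset can be chosen to be a set.
\end{theorem}

We first reduce the theorem to a question about relations, and then answer this question using grids of roots of unity. If $C$ is the monic polynomial with a set $A$ of simple roots, then Lagrange interpolation shows that
\begin{equation}\label{lagr}
\sum_{x\in A}\frac{f(x)}{C'(x)}\ \text{ is the coefficient of degree $|A|-1$ of $f$, whenever }\deg f\le|A|-1.
\end{equation}

\subsection{From relations to multisets}

Over prime fields, Lemma \ref{relation} has a converse. Compare the passage from codewords on concurrent lines to multisets in \cite{ASW}.

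\begin{lemma}\label{converse}
Let $n\le p$. Suppose that $Z\subseteq\PG(2,p)$ has a relation of degree $n-2$ and is covered by $n$ lines through a point $Q\notin Z$. Identify $\PG(2,p)$ with the dual plane so that $Q$ is $\ell_\infty$ and the $n$ lines are the parallel classes with slopes in a set $E\subseteq\F_p$. Then for each $q=p^h$ there is a multiset $\cT$ of $\AG(2,q)$ such that a line with slope in $E$ meets $\cT$ in a non-zero number of points modulo $p$ if and only if it belongs to $Z$. For $h\ge5$ we can take $\cT$ to be a set.
\end{lemma}

\begin{proof}
Represent the line $Y=dX+\alpha$ by the vector $(d,\alpha,1)$. Extend the relation $c$ by zero to $E\times\F_p$, and put $w(d,\alpha)=c(d,\alpha)\prod_{e\in E\setminus\{d\}}(d-e)$. For $0\le k\le p-1$, let $\pi_k$ be the polynomial of degree less than $n$ with
\[
\pi_k(d)=\sum_{\alpha\in\F_p}w(d,\alpha)\alpha^k\qquad(d\in E).
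\]
If $\pi_k$ had degree $g>k$, then by \eqref{lagr} its leading coefficient would be $\sum c(d,\alpha)d^{n-1-g}\alpha^k$, which is zero. So $\deg\pi_k\le k$. As binomial coefficients $\binom kj$ with $j\le k<p$ are non-zero in $\F_p$, we can write
\[
\pi_k(V)=\sum_{j=0}^k\binom kj(-V)^j\mu_{j,k-j}
\]
with $\mu_{i,j}\in\F_p$. The moments $\sum\mu(x,y)x^iy^j$, $0\le i,j\le p-1$, of a function $\mu\colon\F_p^2\to\F_p$ can be prescribed arbitrarily. Hence there is a multiset $\cT$ of $\AG(2,p)$, with multiplicities less than $p$, such that $\sum_{(x,y)\in\cT}(y-dx)^k=\pi_k(d)$ for all $d\in E$ and $k\le p-1$. A function $\F_p\to\F_p$ is determined by its moments of order at most $p-1$. Thus the line $Y=dX+\alpha$ meets $\cT$ in $w(d,\alpha)$ points modulo $p$. The same multiset works in $\AG(2,q)$, since the new lines with slope in $E$ miss it.

Let $h\ge5$. For each point $R$ of multiplicity $k\ge2$, add $p-k$ subplanes $R+\tau\F_p^2$ and then delete the resulting $p$ copies of $R$. Fewer than $p^3$ elements $\tau\in\F_q$ are needed altogether, so we can choose them to span distinct one-dimensional subspaces of the $\F_p$-space $\F_q/\F_p$. Then the new points are distinct and lie outside $\F_p^2$, so we obtain a set. A line with slope in $\F_p$ meets each subplane in $0$ or $p$ points, so its intersection number is unchanged modulo $p$.
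\end{proof}

From now on $s=\kappa(n,\lambda)$. Let $\zeta$ be a primitive $n$-th root of unity, in $\F_p$ or in $\C$. In the affine plane with coordinates $(u,v)$, consider the $n$ concurrent lines
\[
M_k\colon\ u=\zeta^kv\qquad(k\bmod n).
\]
Call a set $Z$ \emph{extremal} if
\begin{enumerate}[\rm(E1)]
\item it lies on the lines $M_k$, avoids the origin, and has at most $\lambda$ points on each $M_k$;
\item it lies on no curve of degree less than $s$;
\item it has a relation of degree $n-2$.
\end{enumerate}
In affine terms, the relation in (E3) has to annihilate all polynomials of degree at most $n-2$. By Lemma \ref{converse}, Theorem \ref{sharp} follows once we find an extremal set over $\F_p$ for all large primes $p\equiv1\pmod n$.

Let $A$ and $B$ be sets of $n$-th roots of unity, of sizes $a$ and $b$ with $a+b=n+1$. Put
\[
W=A\times B,\qquad C(u)=\prod_{x\in A}(u-x),\qquad D(v)=\prod_{y\in B}(v-y).
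\]
A monomial $u^iv^j$ of degree at most $n-2$ has $i\le a-2$ or $j\le b-2$. So by \eqref{lagr},
\[
c^0(u,v)=\frac1{C'(u)D'(v)}
\]
is a relation of degree $n-2$ on $W$. Division by $C$ and $D$ shows that every polynomial $F$ vanishing on $W$ can be written as
\begin{equation}\label{null}
F=fC+gD,\qquad \deg f\le\deg F-a,\quad\deg g\le\deg F-b,
\end{equation}
where polynomials of negative degree are zero.

\subsection{\texorpdfstring{The case $2s\le n+1$}{The first case}}

Here a grid is already extremal. Work over $\F_p$, put $a=n+1-s$ and $b=s$, and take
\[
A=\{\zeta^j:0\le j<a\},\qquad B=\{\zeta^{-\lfloor in/s\rfloor}:0\le i<s\}.
\]
We have seen that (E3) holds, and (E2) follows from \eqref{null} since $a\ge b=s$. The point with indices $(j,i)$ lies on $M_k$ if and only if $j+\lfloor in/s\rfloor\equiv k\pmod n$. After changing $i$ by a multiple of $s$ this congruence is an equality, and then $k-a+1\le in/s<k+1$. Thus $i$ lies in a half-open interval of length $as/n=\Phi_n(s)/n\le\lambda$. As $i$ determines $j$, there are at most $\lambda$ such points. This proves (E1).

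\subsection{\texorpdfstring{The case $2s\ge n+2$}{The second case}}

This case produces the constant $1+\sqrt2$. A grid now lies on a curve of degree less than $s$. We will add points to achieve (E2), and then move all the points along the lines $M_k$ until the relation is non-zero at the new points as well. We work over $\C$ and reduce modulo $p$ at the end.

If $n=2$, then $s=2$ and $\lambda\ge2$. Three non-collinear points on $M_0\cup M_1$, with the relation $1,1,-2$, form an extremal set. So let $n\ge3$, and put
\[
a=\begin{cases}(n+1)/2&\text{if $n$ is odd},\\ n/2+1&\text{if }n\equiv0\pmod4,\\ n/2+2&\text{if }n\equiv2\pmod4,\end{cases}\qquad b=n+1-a.
\]
Then
\[
\gcd(a,n)=1,\qquad 0\le a-b\le3,\qquad a\le s.
\]
Only the inequality $a\le s$ for $n\equiv2\pmod 4$ needs an explanation. For $n/2\le x\le n$, the condition $\Phi_n(x)\le n\lambda$ reads $(2x-n)^2\le n(4\lambda-2-n)$. Taking $x=s$ shows that $4\lambda-2-n$ is positive, hence at least $4$. As $n\ge6$, the condition also holds for $x=n/2+2$, and the maximality of $s$ gives $a\le s$.

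Take
\[
A=\{\zeta^j:0\le j<a\},\qquad B=\{\zeta^{-ai}:0\le i<b\}.
\]
Both are geometric progressions whose ratio is a primitive $n$-th root of unity. The point $(\zeta^j,\zeta^{-ai})$ lies on $M_{ai+j}$. So we can number the points of $W$ by $0,\dots,ab-1$ in such a way that point number $k$ lies on $M_k$.

\begin{lemma}\label{extra}
There is a set $X$, disjoint from $W$ and with coordinates in $\Q(\zeta)$, such that $W\cup X$ satisfies {\rm(E1)} and {\rm(E2)}, $D$ has no zero on $X$, and
\[
|X|=\binom{s-a+1}2+\binom{s-b+1}2.
\]
\end{lemma}

\begin{proof}
Let $0\le x\le n-a$ and $1\le y\le a$, and let $T$ be a set of $x+y$ non-zero complex numbers. We claim that for all but finitely many $\varepsilon$ the following holds:
\begin{equation}\label{row}
\parbox{0.85\textwidth}{if $f,g\in\C[u]$, $\deg f<x$, $\deg g<y$, and $fC+g$ vanishes on $\varepsilon T$, then $f=g=0$.}
\end{equation}
The linear map sending $(f,g)$ to the remainder of $fC+g$ modulo $\prod_{\tau\in T}(u-\varepsilon\tau)$ acts between spaces of dimension $x+y$, and its determinant is a polynomial in $\varepsilon$. So it is enough to show that the map is injective for $\varepsilon=0$. We use the argument of the BCH bound. If $u^{x+y}$ divides $fC+g$, then $fC$ has no terms of degree $y,\dots,x+y-1$. Since $\deg fC<a+x\le n$, it has at most $a$ terms, whose exponents are distinct modulo $n$. It vanishes at $1,\zeta,\dots,\zeta^{a-1}$, so a Vandermonde determinant gives $f=0$. Then $g=0$, and the claim follows.

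For $0\le i<s-b$ put $x_i=\max\{s-a-i,0\}$ and $y_i=s-b-i$. Then $x_i\le n-a$, $1\le y_i\le n-b<a$, and $x_i+y_i\le2s-n-1<n$. Split the integers from $ab$ onwards into consecutive blocks $I_0,I_1,\dots,I_{s-b-1}$ of lengths $x_i+y_i$. Choose distinct rationals $\varepsilon_i\in(0,1)$ such that \eqref{row} holds for $x_i$, $y_i$, $T=\{\zeta^k:k\in I_i\}$ and $\varepsilon=\varepsilon_i$. Put
\[
X=\{(\varepsilon_i\zeta^k,\varepsilon_i):0\le i<s-b,\ k\in I_i\}.
\]
This set has the stated size, and $D$ has no zero on it. Using $a+b=n+1$ we get
\[
|W\cup X|=ab+\binom{s-a+1}2+\binom{s-b+1}2=\Phi_n(s)\le n\lambda.
\]
The points of $W\cup X$ are numbered consecutively, with point number $k$ on $M_k$. This gives (E1).

Suppose that $F$ has degree less than $s$ and vanishes on $W\cup X$. Write $F=fC+gD$ as in \eqref{null}. We show by induction on $i$ that $f$ and $g$ are divisible by $\prod_{j<i}(v-\varepsilon_j)$. If this holds for some $i<s-b$, then the quotients $\tilde f$ and $\tilde g$ have degrees less than $x_i$ and $y_i$. The polynomial $\tilde f(u,\varepsilon_i)C(u)+D(\varepsilon_i)\tilde g(u,\varepsilon_i)$ vanishes at $\varepsilon_i\zeta^k$ for all $k\in I_i$. So by \eqref{row}, $v-\varepsilon_i$ divides both quotients. For $i=s-b$, comparing degrees gives $f=g=0$. This proves (E2).
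\end{proof}

To move the points we need two lemmas. The proof of the first is the summation by parts behind the Rodrigues formula for discrete orthogonal polynomials.

\begin{lemma}\label{nondeg}
Let $\omega\in\C$ be a primitive $n$-th root of unity, $S=\{1,\omega,\dots,\omega^{m-1}\}$ and $1\le r\le\min\{m,n-m\}$. Then the bilinear form
\[
\langle f,g\rangle_S=\sum_{x\in S}xf(x)g(x)
\]
is non-degenerate on the polynomials of degree less than $r$.
\end{lemma}

\begin{proof}
Put $\Delta f(x)=(f(\omega x)-f(x))/x$, so that $\Delta x^k=(\omega^k-1)x^{k-1}$. Suppose that $f_0$ has degree less than $r$ and is orthogonal to all polynomials of degree less than $r$. Since $2r\le n$, there are polynomials $f_1,\dots,f_r$ with
\[
\Delta f_{i+1}=f_i,\qquad f_{i+1}(1)=0,\qquad\deg f_i<r+i.
\]
The sum of $x\Delta(x^kf_{i+1})$ over $S$ telescopes, and gives
\[
\omega^{mk}f_{i+1}(\omega^m)=\omega^k\langle f_i,x^k\rangle_S+(\omega^k-1)\langle f_{i+1},x^{k-1}\rangle_S,
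\]
where the last term is absent for $k=0$. Let $i<r$, and suppose that $f_i$ is orthogonal to all polynomials of degree less than $r-i$. Then $k=0$ gives $f_{i+1}(\omega^m)=0$, and the values $1\le k<r-i$ show that $f_{i+1}$ is orthogonal to all polynomials of degree less than $r-i-1$. Hence each of $f_1,\dots,f_r$ vanishes at $1$ and at $\omega^m$.

Since $f_{i+1}(\omega x)=f_{i+1}(x)+xf_i(x)$, a second induction shows that $f_i$ vanishes at $\omega^j$ and $\omega^{m+j}$ for $0\le j<i$. So $f_r$ has $2r$ distinct zeros and degree less than $2r$. Thus $f_r=0$ and $f_0=\Delta^rf_r=0$.
\end{proof}

Let $\theta=u\,\partial/\partial u+v\,\partial/\partial v$. This operator differentiates along the lines $M_k$. Let $\cV$ be the space of polynomials $F$ of degree at most $n-2$ such that both $F$ and $\theta F$ vanish on $W$.

\begin{lemma}\label{obstruction}
We have $\cV\subseteq\C D^2$, and $\cV=0$ unless $a-b=3$.
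\end{lemma}

\begin{proof}
Write $F\in\cV$ as $fC+gD$, with $\deg f\le b-3$ and $\deg g\le a-3$. The condition on $\theta F$ is
\begin{equation}\label{theta}
uC'(u)f(u,v)+vD'(v)g(u,v)=0\qquad\text{for }(u,v)\in W.
\end{equation}
Since $\min\{a,n-a\}=b-1$, Lemma \ref{nondeg} provides polynomials $h_i(u)$ of degree $i$, for $0\le i\le b-3$, which are pairwise orthogonal for $\langle\ ,\ \rangle_A$ and have $N_i=\langle h_i,h_i\rangle_A\ne0$. Write $f=\sum_if_i(v)h_i(u)$, where $\deg f_i\le b-3-i$, and put
\[
g_i(v)=\sum_{u\in A}\frac{h_i(u)g(u,v)}{C'(u)}.
\]
By \eqref{lagr}, a monomial $u^kv^l$ of $g$ contributes to $g_i$ only if $i+k\ge a-1$. Hence $\deg g_i\le i-2$. Multiplying \eqref{theta} by $h_i(u)/C'(u)$ and summing over $u\in A$, we obtain
\begin{equation}\label{fi}
N_if_i(v)+vD'(v)g_i(v)=0\qquad\text{for }v\in B.
\end{equation}
Now multiply by $v^j/D'(v)$, where $0\le j\le i-2$, and sum over $v\in B$. The first term contributes zero by \eqref{lagr}, so $\langle g_i,v^j\rangle_B=0$. As $i-1\le\min\{b,n-b\}$, Lemma \ref{nondeg} gives $g_i=0$. (For $i\le1$ this already follows from the degree bound.) By \eqref{fi}, $f_i$ vanishes on $B$, so $f_i=0$.

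Thus $f=0$, and by \eqref{theta} the polynomial $g$ vanishes on $W$. Since $\deg g\le a-3$, \eqref{null} gives $g=\gamma D$ with $\deg\gamma\le a-b-3\le0$.
\end{proof}

The reduction modulo $p$ uses a standard consequence of the Bertini--Noether theorem and the Lang--Weil estimate.

\begin{result}[\cite{FJ,LW}]\label{langweil}
Suppose that a system of polynomial equations over a number field defines a non-empty absolutely irreducible variety. Then for all but finitely many primes of the field, the reduced system has a solution in the residue field.
\end{result}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
Put $Z_0=W\cup X$. Introduce unknowns $c_P$ and $\tau_P$ for $P\in Z_0$, and consider the equations
\begin{equation}\label{system}
\sum_{P\in Z_0}c_PF(\tau_PP)=0,
\end{equation}
where $F$ runs over the monomials of degree at most $n-2$. They have the following solution $z_0$ over $\Q(\zeta)$: all $\tau_P=1$, $c_P=c^0(P)$ on $W$, and $c_P=0$ on $X$. The differential of the system at $z_0$ sends $(\dot c,\dot\tau)$ to the linear functional
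\[
F\longmapsto\sum_{P\in W}\bigl(\dot c_PF(P)+c^0(P)\dot\tau_P\,\theta F(P)\bigr)+\sum_{P\in X}\dot c_PF(P)
\]
on the polynomials of degree at most $n-2$. By the definition of $\cV$, the first sum ranges over exactly those functionals that vanish on $\cV$. We use Lemma \ref{obstruction}.
\begin{itemize}
\item If $\cV=0$, then the differential is surjective, and any choice of $(\dot c_P)_{P\in X}$ extends to a vector in its kernel.
\item If $\cV=\C D^2$, then $a-b=3$, so $|X|\ge6$. The differential is again surjective, because $D$ has no zero on $X$. Any choice with $\sum_{P\in X}\dot c_PD(P)^2=0$ extends to a vector in the kernel.
\end{itemize}
In both cases $z_0$ is a smooth point of the solution set, and there is a tangent vector at $z_0$ with $\dot c_P\ne0$ for all $P\in X$. Let $\cY$ be the unique irreducible component over $\C$ through $z_0$. It is defined over $\Q(\zeta)$, because $z_0$ is. None of the coordinates $c_P$, $P\in X$, vanishes identically on $\cY$.

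The following conditions hold at $z_0$, the last one by Lemma \ref{extra}: $c_P\ne0$ for $P\in W$; all $\tau_P$ are non-zero; the points $\tau_PP$ are distinct; and they lie on no curve of degree less than $s$. Each of them is guaranteed by the non-vanishing of a polynomial over $\Q(\zeta)$ which is non-zero at $z_0$. For the last condition, take a suitable maximal minor of the evaluation matrix. Let $H$ be the product of these polynomials and of the $c_P$, $P\in X$. Since $\cY$ is irreducible, $H$ does not vanish identically on it. Therefore
\[
\{(z,\eta):z\in\cY,\ \eta H(z)=1\}
\]
is a non-empty absolutely irreducible variety over $\Q(\zeta)$.

A prime of $\Q(\zeta)$ above $p\equiv1\pmod n$ has residue field $\F_p$, and $\zeta$ reduces to a primitive $n$-th root of unity. So by Result \ref{langweil}, for every sufficiently large such $p$, the system \eqref{system} has a solution over $\F_p$ with $H\ne0$. The point $\tau_PP$ lies on the same line $M_k$ as $P$. Hence $\{\tau_PP:P\in Z_0\}$ is an extremal set over $\F_p$, and Lemma \ref{converse} completes the proof.
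\end{proof}

\section{\texorpdfstring{Consequences for codewords of $\PG(2,q)$}{Consequences for codewords of PG(2,q)}}\label{sec:code}

Let $C_1(2,q)$ be the $\F_p$-span of the characteristic vectors of the lines of $\PG(2,q)$. Blokhuis, Brouwer and Wilbrink \cite{BBW} proved that if the characteristic vector of a set is a codeword, then the tangents from a point outside the set touch it in collinear points. In \cite[Theorem 5.4]{CSW} this was extended, still for characteristic vectors, to curves of degree $\lambda\le\min\{q-2,p-1\}$. The next statement applies to all codewords and all $\lambda$.

\begin{theorem}\label{code}
Let $w\in C_1(2,q)$, and let $Q$ be a point. Take $n\ge1$ lines through $Q$, each containing at most $\lambda$ points of the support of $w$ other than $Q$. Then these points lie on a curve of degree less than $(1+\sqrt2)\lambda$. They lie on a curve of degree $\kappa(n,\lambda)$ if $n\le q$, and on a curve of degree $\lambda$ if $n>\lambda^2+\lambda$ and $q>2$.
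\end{theorem}

\begin{proof}
Write $w$ as a linear combination of lines, with coefficients $w_L\in\{0,\dots,p-1\}$. Dualize so that $Q$ becomes $\ell_\infty$. The lines $L$ not through $Q$, with multiplicities $w_L$, become a multiset of $\AG(2,q)$. A point $P\ne Q$ becomes an affine line meeting this multiset in $w(P)-w_{PQ}$ points modulo $p$. So the $n$ given lines become $(q-\lambda)$-uniform directions, and the points in question become their renitent lines. Apply Theorems \ref{upper} and \ref{classlambda}.
\end{proof}

We finish by showing that the bound $\kappa(n,\lambda)$ does not extend to $n=q+1$.

\begin{example}\label{five}
In $\PG(2,5)$, let $w$ be the product of the four linear forms $x\pm y\pm z$. By polarization, $w$ is a linear combination of fourth powers of linear forms. Each such power is the all-one vector minus the vector of a line, and the all-one vector is the sum of all lines. Hence $w\in C_1(2,5)$.

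The support of $w$ is the complement of a complete quadrilateral, whose diagonals are the coordinate lines. The point $Q=(1:1:1)$ is on no side and on no diagonal, so each of the six lines through $Q$ contains exactly one of the six vertices. Each of these lines therefore contains exactly two points of the support other than $Q$. Every coordinate line contains four of these twelve points, so a cubic through all twelve would be $xyz=0$. This cubic misses the point $(1:1:-1)$ of the support. Thus degree $4$ is needed, whereas $\kappa(6,2)=3$. Here $\Phi_6(4)=13=6\cdot2+1$, so equality holds in \eqref{key}.
\end{example}

\end{document}
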